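\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}

\title{Casimirs of volume-preserving diffeomorphisms\\ in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the regular Casimirs of the group of volume-preserving diffeomorphisms of a closed manifold of any even dimension $n\ge4$, orientable or not. Near every point of an open dense subset of the dual of the Lie algebra, they are functions of a finite graph equipped with a circulation function. This solves, locally at generic points, the even-dimensional case of the problem of V.\,Arnold and B.\,Khesin on the invariants of an ideal fluid. We also show that these Casimirs do not separate generic coadjoint orbits, in contrast with the case of surfaces.
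\end{abstract}

\tableofcontents

\section{Introduction}

Let $N$ be a closed manifold with a positive density $\rho$, and let $\Diff_\rho(N)$ be the group of diffeomorphisms preserving $\rho$. The regular dual of its Lie algebra is the space of cosets $[\alpha]\in\Omega^1(N)/d\Omega^0(N)$. A functional on this space which is invariant under the coadjoint action is called a \emph{Casimir}. It is \emph{regular} if it is continuously differentiable and its gradient is a smooth vector field. In this paper we describe the regular Casimirs for $\dim N=2m\ge4$.

The interest in Casimirs is due to hydrodynamics: they are conserved by the Euler equation of an ideal fluid, whichever Riemannian metric is chosen. The classical examples, found in all dimensions by Serre, Tartar, and Ovsienko, Khesin and Chekanov (see \cite{Serre,OKC,AK}), are the helicity in odd dimensions and the generalized enstrophies
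$$
\int g(\lambda)\,\mu,\qquad \lambda:=(d\alpha)^m/\mu,
$$
in dimension $2m$, where $\mu$ is the volume form. The question of what other invariants exist goes back to \cite[Section I.9]{AK}.

In dimension three, helicity is the only regular Casimir. This was proved by Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT} and Kudryavtseva \cite{Ku} in the $C^1$ topology, and by Khesin, Peralta-Salas and Yang \cite{KPY} for smooth exact vorticities; for non-regular invariants see \cite{CCT}. In dimension two the enstrophies are not enough. A complete invariant of a generic coadjoint orbit is the measured Reeb graph of $\lambda$ with a circulation function, see \cite{IKM,IK,Kir}. Izosimov, Khesin and Kirillov \cite{IKK} extended this to non-orientable surfaces, where the graph is built on the orientation double cover and carries an involution. We know of no completeness result in even dimensions greater than two.

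We carry the construction of \cite{IKK} over to higher dimensions. The vorticity function $\lambda$ is an odd function on the orientation double cover of $N$. The components of its level sets form a graph $\Gamma$ with an involution $\iota$. Integration of $\alpha\wedge(d\alpha)^{m-1}$ over these components gives an even function $\CC$ on $\Gamma$. We call this collection of data the \emph{circulation graph} of $[\alpha]$.

One cannot require $\lambda$ to be a simple Morse function. Starting from dimension six, the form $d\alpha$ can have stable points of corank four, and all of them are critical points on the level $\lambda=0$. The appropriate substitute is the notion of a \emph{simple coset} (Definition~\ref{def:simple}).

\begin{theorem}{\bf (=Theorem \ref{thm:dense})}
Simple cosets form an open and dense set in the $C^\infty$ topology.
\end{theorem}

Our main result says that the circulation graph is a complete set of regular Casimirs.

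\begin{theorem}{\bf (=Theorem \ref{thm:main})}
Let $N$ be a closed connected manifold of even dimension $n\ge4$, and let $[\alpha]$ be a simple coset. Every regular Casimir defined near $[\alpha]$ is, in some neighborhood of $[\alpha]$, a function of the circulation graph. Conversely, the integral of the circulation function against any test function on an edge is a regular Casimir near $[\alpha]$.
\end{theorem}

The circulation function determines the measure induced on $\Gamma$ by the volume, and hence all enstrophies. The information that it contains beyond this measure is finite-dimensional.

\begin{corollary}{\bf (=Corollary \ref{cor:dim})}
The circulation functions of cosets near $[\alpha]$ with the same measured Reeb graph fill a neighborhood of $\CC$ in an affine space of dimension $\dim H_1^{odd}(\Gamma;\R)$.
\end{corollary}

\begin{example}
Let $N=S^1\times S^3$. Let $t$ be the angle on $S^1$, let $\sigma$ be the standard contact form on $S^3$, and set $\mu=dt\wedge\sigma\wedge d\sigma$. All the forms
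$$
\alpha_s=\sqrt{2+s+\cos t}\;\sigma,\qquad |s|<1,
$$
have the same vorticity function $\lambda=-\sin t$, whose Reeb graph is a circle. The circulation over the sphere $\{t\}\times S^3$ equals $\pm(2+s+\cos t)\int_{S^3}\sigma\wedge d\sigma$. So there is a regular Casimir which detects $s$, although no invariant of $\lambda$ does. These forms are not simple, but the cycle in the graph, and with it the extra Casimir, survives small perturbations.
\end{example}

\begin{remark}
On a surface the circulation graph determines the orbit. For $n\ge4$ this fails near every simple coset (Proposition~\ref{prop:nonsep}). Thus regular Casimirs do not separate generic orbits, and the regularity assumption cannot be dropped. Note also that our theorem is local: we do not claim that the set of all cosets with a given graph is connected.
\end{remark}

The proof has two parts. First we show that nearby cosets with the same graph are joined by a path along which the graph is constant. The difficulty here lies at the zero level of $\lambda$. Then we show that the gradient of a Casimir generates a shear flow of the kind used in \cite{IKK}, that is, the Hamiltonian flow of a function on the Reeb graph. In dimension two this is automatic. In higher dimensions the gradient could be the field of a second integral of the Hamiltonian $\lambda$, as happens for steady flows \cite{GK}. In \cite{KPY} extra integrals are destroyed by creating periodic orbits on resonant tori. Here a single extra integral need not give any tori, and the generic non-integrability theorem of Markus and Meyer \cite{MM} concerns only complete sets of integrals. We follow Poincar\'e's non-integrability argument \cite[Chapter V]{Poi}, with the resonant torus replaced by a generalized eigenfunction.

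Section~\ref{sec:geom} introduces simple cosets. Section~\ref{sec:graphs} is devoted to circulation graphs and to the first part of the proof, and Section~\ref{sec:cas} to the second part. Appendix~\ref{app} gives the hydrodynamic interpretation.

\section{Geometry of vorticity in even dimensions}\label{sec:geom}

\subsection{Orientation double cover and regular Casimirs}

From now on $N$ is closed and connected, and $n=\dim N=2m\ge4$. Let $M$ be the orientation double cover of $N$, and let $I$ be its deck involution. If $N$ is orientable, then $M$ consists of two oppositely oriented copies of $N$. The density $\rho$ lifts to a volume form $\mu$ on $M$ with $I^*\mu=-\mu$. We identify forms on $N$ with even (i.e.\ $I$-invariant) forms on $M$. We identify vector fields and diffeomorphisms of $N$ with those of $M$ that commute with $I$ and, in the case of diffeomorphisms, preserve orientation. The words ``small'' and ``close'' refer to the $C^\infty$ topology. For families, derivatives in the parameter are included.

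The Lie algebra $\Vect_\rho(N)$ of divergence-free fields is paired with $1$-forms by $\int_N\alpha(v)\rho$. The annihilator of $\Vect_\rho(N)$ consists of the exact forms, and the coadjoint action on $\Omega^1(N)/d\Omega^0(N)$ is by pull-back \cite[Section 2.3]{IKK}. Given $\alpha$, put
$$
\omega:=d\alpha,\qquad \eta:=\alpha\wedge\omega^{m-1},\qquad \lambda:=\omega^m/\mu,\qquad\text{so that}\quad d\eta=\lambda\mu .
$$
The coset $[\alpha]$ determines $\omega$ and $\lambda$, and it determines $\eta$ up to an exact form. The \emph{vorticity function} $\lambda$ is odd. The set $M^+:=\{\lambda>0\}$ projects diffeomorphically onto the part of $N$ where $\omega$ is symplectic.

\begin{definition}
A functional $\FF$ on an open set of cosets is \emph{regular} if its directional derivatives have the form
$$
d\FF_{\alpha}(\beta)=\int_N\beta(v_\alpha)\,\rho,\qquad v_\alpha\in\Vect_\rho(N),
$$
and are jointly continuous in $([\alpha],\beta)$. The smooth field $v_\alpha$ is the \emph{gradient} of $\FF$. A regular functional is a \emph{Casimir} if $d\FF_\alpha(L_w\alpha)=0$ for all $[\alpha]$ in its domain and all $w\in\Vect_\rho(N)$.
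\end{definition}

Only weak continuity of the gradient is required here, which is less than in \cite{EPT,KPY}. Since $d\FF_\alpha(L_w\alpha)=-\int_N(i_{v_\alpha}\omega)(w)\rho$, the Casimir condition means that
\begin{equation}\label{eq:H}
i_{v_\alpha}\omega=-dH
\end{equation}
for some smooth function $H$ on $N$.

It is convenient to vary the volume form as well. A \emph{pair} $(\alpha',\mu')$ consists of an even $1$-form and an odd volume form, and its vorticity function is $(d\alpha')^m/\mu'$. We use Moser's theorem \cite{Mos,BMPR} in the following form: if $\rho'$ is close to $\rho$, then
\begin{equation}\label{eq:moser}
\psi^*\rho'=b\rho
\end{equation}
for a diffeomorphism $\psi$ close to the identity, where $b$ is the ratio of the total masses. The map $\psi$ depends smoothly on $\rho'$ and is the identity for $\rho'=\rho$.

\begin{remark}\label{rem:perturb}
Let $g$ be a small function supported in a fixed compact subset of $M^+$. Set $\rho':=\rho\,\lambda/(\lambda+g)$ on the image of $M^+$, and $\rho':=\rho$ elsewhere. If $\psi$ is as in \eqref{eq:moser}, then $\psi^*\alpha$ is close to $\alpha$, and its vorticity function equals $b\,\psi^*(\lambda+g)$ wherever it is positive. So, up to a diffeomorphism and a constant factor, $\lambda$ can be perturbed freely on $M^+$ while $\omega$ is kept fixed.
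\end{remark}

\subsection{Simple cosets}

Let $Z:=\{\lambda=0\}$, and let $S\subset Z$ be the set where $\omega$ has corank at least four. We call $\alpha$ \emph{transverse} if $\omega$ is transverse to all strata of constant rank in $\Lambda^2T^*M$, cf.~\cite{Mar}.

\begin{lemma}\label{lem:local}
Let $\alpha$ be transverse. Near a point $x$ where $\omega$ has corank $2k>0$, we have
\begin{equation}\label{eq:pf}
\lambda=u\cdot\Pf(a),
\end{equation}
where $u$ does not vanish, and $a$ is a submersion to the space of skew-symmetric $2k\times2k$ matrices with $a(x)=0$. For pairs close to $(\alpha,\mu)$, formula \eqref{eq:pf} holds with nearby $u$ and $a$ depending smoothly on the pair. Furthermore:
\begin{enumerate}[(i)]
\item $Z$ has zero volume and finitely many components $Z_j$. The set $S$ is compact of dimension at most $n-6$. Each $Z_j\setminus S$ is a connected hypersurface on which $d\lambda\neq0$.
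\item There is a neighborhood of $Z$ in which all critical points of the vorticity function have value zero. The same neighborhood serves for all nearby pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates in which the upper left block of $\omega$ of size $2m-2k$ is invertible at $x$, and let $a$ be its Schur complement. The Pfaffian of $\omega$ is the product of the Pfaffians of the block and of $a$, which gives \eqref{eq:pf}. The coranks of $\omega$ and $a$ coincide, and transversality at $x$ says that $a$ is a submersion there.

Matrices of corank at least four form a finite union of submanifolds of codimension at least six. Matrices of corank two form a cone which is dense in $\{\Pf=0\}$ and on which $d\,\Pf\ne0$. This cone is a single orbit of $GL^+(2k,\R)$, so it is connected. This implies (i).

Let $E$ be the vector field of least norm with $da(E)=a$. Then
\begin{equation}\label{eq:euler}
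E\lambda=(k+Eu/u)\,\lambda .
\end{equation}
As $E(x)=0$, the coefficient of $\lambda$ is positive near $x$, also for nearby pairs. This implies (ii).
\end{proof}

We orient regular levels $\{\lambda=c\}$ as boundaries of $\{\lambda\le c\}$. The involution $I$ reverses both the orientation of $M$ and the sign of $\lambda$, so it preserves the orientations of levels. Choose functions $\chi_j$, equal to $1$ near $Z_j$ and permuted by $I$, with disjoint supports in the neighborhood from (ii). The \emph{periods} of an $(n-1)$-form $\zeta$ along $Z$ are
\begin{equation}\label{eq:period}
P_j(\zeta):=\lim_{c\to0}\int_{\lambda=c}\chi_j\zeta=-\int_{\lambda>0}d(\chi_j\zeta).
\end{equation}
By Stokes' formula, the two one-sided limits exist and agree. The periods vanish on exact forms and on multiples of $\lambda$. If $\zeta$ is even, then components exchanged by $I$ have equal periods.

\begin{definition}\label{def:simple}
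A coset $[\alpha]$ is \emph{simple} if
\begin{enumerate}[(a)]
\item $\alpha$ is transverse;
\item the critical points of $\lambda$ outside $Z$ are non-degenerate and have distinct critical values;
\item $P_j(\eta)\neq0$ for all $j$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:local}(ii), a simple coset has finitely many critical points outside $Z$.

\begin{lemma}\label{lem:triv}
Let $\alpha$ be transverse, and let $\lambda_t$, $t\in[0,1]$, be the vorticity functions of a smooth family of pairs close to $(\alpha,\mu)$. Then there is an isotopy $\phi_t$ close to the identity such that $\phi_t^*\lambda_t=\lambda_0$ near $Z$. If $\alpha$ also satisfies {\rm(b)}, and the critical values of $\lambda_t$ do not depend on $t$, then one can achieve $\phi_t^*\lambda_t=\lambda_0$ on all of $M$.
\end{lemma}

\begin{proof}
We need a small time-dependent vector field $W$ with $W\lambda_t=-\dot\lambda_t$. Local solutions can be glued by a partition of unity and then averaged under $I$, so it is enough to work locally.

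Near a point of $Z$ use \eqref{eq:pf}, and choose $W_1$ with $da_t(W_1)=-\dot a_t$. Then $\dot\lambda_t+W_1\lambda_t$ is a smooth multiple of $\lambda_t$, which by \eqref{eq:euler} is cancelled by adding to $W_1$ a multiple of $E$. Near a regular point the equation is trivial. At a non-degenerate critical point with constant critical value we have $\dot\lambda_t=0$. The partial derivatives of $\lambda_t$ are local coordinates there, so Hadamard's lemma gives $W$.
\end{proof}

In particular, the components $Z_j$ persist under small perturbations. By \eqref{eq:period}, the numbers $P_j(\eta)$ depend continuously on $\alpha$, and smoothly along smooth families.

\begin{theorem}\label{thm:dense}
Simple cosets form an open and dense subset of $\Omega^1(N)/d\Omega^0(N)$.
\end{theorem}

\begin{proof}
Openness follows from Lemmas~\ref{lem:local} and \ref{lem:triv}. The map taking the $1$-jet of $\alpha$ to $\omega$ is a submersion, so condition (a) is dense by Thom's transversality theorem. Given (a), the critical points in $M^+$ form a compact set, and (b) can be achieved by Remark~\ref{rem:perturb}.

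It remains to show that $P_j(\eta)$ cannot vanish on an open set of transverse forms. Suppose that it does. By \eqref{eq:period}, its derivative in the direction of a form $\beta$ supported near a point $x\in Z_j\setminus S$ and near $I(x)$ is $m\int_{Z_j}\beta\wedge\omega^{m-1}$. Hence $\omega^{m-1}$ restricts to zero on $Z_j\setminus S$. This means that the two-dimensional kernel of $\omega$ is tangent to $Z$.

Take coordinates centered at $x$ in which this kernel is spanned at $x$ by $\partial_1,\partial_2$. Add $\varepsilon x_1^2dx_2$ to $\alpha$ near $x$. This does not change $\omega(x)$, while $\partial_1\lambda(x)$ changes by a non-zero multiple of $\varepsilon$. So the kernel is no longer tangent to the zero level, a contradiction.
\end{proof}

\section{Circulation graphs in higher dimensions}\label{sec:graphs}

\subsection{Reeb graphs with involution and even circulation functions}

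Let $[\alpha]$ be simple, and let $\Delta$ be the finite set consisting of $0$ and the critical values of $\lambda$. The \emph{Reeb graph} $\Gamma$ is the space of components of level sets of $\lambda$. Its vertices are the components of $\lambda^{-1}(\Delta)$, so we allow $2$-valent vertices. Let $\pi\colon M\to\Gamma$ be the projection. The function $\lambda$ descends to a function $f$ on $\Gamma$, and we orient the edges towards increasing $f$. The involution $I$ descends to an involution $\iota$, and $\nu:=\pi_*\mu$ is a measure without atoms. The \emph{circulation function} is defined on the open edges by
$$
\CC(y):=\int_{\pi^{-1}(y)}\eta .
$$
It satisfies $\CC\circ\iota=\CC$. By Stokes' formula,
\begin{equation}\label{eq:stokes}
d\CC=f\,d\nu
\end{equation}
on each edge, and Kirchhoff's rule holds at each vertex: the sums of the limits of $\CC$ along the incoming and the outgoing edges are equal. As $f\neq0$ on open edges, $\CC$ determines $\nu$.

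\begin{definition}
The collection $(\Gamma,\iota,f,\nu)$ is the \emph{measured Reeb graph} of $[\alpha]$, and $(\Gamma,\iota,f,\nu,\CC)$ is its \emph{circulation graph}.
\end{definition}

For $m=1$ these are the objects studied in \cite{IKK}. The definition applies equally to pairs, and diffeomorphic pairs have isomorphic graphs.

The graphs of nearby simple cosets are canonically identified. Indeed, choose one regular value in each bounded gap of $\Delta$. The edges correspond to the components of these regular levels, and the vertices to the components of their complement. Both persist under small perturbations. We say that two nearby cosets have \emph{the same} circulation graph if they have the same set $\Delta$, and $\CC$ is the same function of $f$ on corresponding edges.

\begin{remark}
Adding a closed $1$-form to $\alpha$ changes $\eta$ by an exact form, because $m\ge2$. So, unlike on a surface, the circulation function is determined by $\omega$.
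\end{remark}

\subsection{A Moser lemma for degenerate volume forms}

In this subsection $\lambda$ is the vorticity function of a fixed simple coset, and all families are smooth in $t\in[0,1]$. For smooth $Z$, results of this type are due to Cardona and Miranda \cite{CM}. At the singular points we use the Poincar\'e lemma for homogeneous ideals, cf.~\cite{DJZ}.

\begin{lemma}\label{lem:div}
Let $\zeta_t$ be a family of $(n-1)$-forms with $d\zeta_t=\lambda\theta_t$ and $P_j(\zeta_t)=0$ for all $j$. Then
$$
\zeta_t=\lambda\xi_t+d\kappa_t
$$
for some families $\xi_t,\kappa_t$. One can choose $\xi_t$ so that it is small if $\zeta_t$ and $\theta_t$ are small, odd if $\zeta_t$ is even, and zero for $t=0,1$ if $\zeta_0=\zeta_1=0$.
\end{lemma}

\begin{proof}
All forms in this proof depend on $t$. Consider the differential ideal of sheaves $\mathcal J:=\lambda\Omega^\bullet+d\lambda\wedge\Omega^{\bullet}$. Since $d\lambda\wedge\theta=d(\lambda\theta)-\lambda\,d\theta$, it suffices to show that $\zeta_t$ is exact modulo $\mathcal J$.

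Near a point of $Z$, complete the entries of $a$ in \eqref{eq:pf} to a coordinate system. Then $\mathcal J$ is generated by the homogeneous polynomial $\Pf(a)$ and its differential, so the radial homotopy operator preserves $\mathcal J$. Hence $\Omega^\bullet/\mathcal J$ is a fine resolution of the constant sheaf on $Z$ with stalk $C^\infty[0,1]$. The form $\zeta_t$ is a cocycle of degree $n-1$ in this resolution.

The cohomology of the compact set $S$ vanishes in degree $n-1$, because $\dim S\le n-6$. So $\zeta_t$ is exact modulo $\mathcal J$ in a neighborhood of $S$. Subtracting an exact form and a section of $\mathcal J$, both extended by a cutoff, we may assume that $\zeta_t$ vanishes near $S$. This does not affect the periods.

Now $\zeta_t$ restricts to a compactly supported top-degree form on the connected oriented manifold $Z_j\setminus S$, with integral $P_j(\zeta_t)=0$. It therefore has a compactly supported primitive there. Extend these primitives to $M$ by forms vanishing near $S$, and subtract their differentials. The resulting form vanishes near $S$ and restricts to zero on the regular level $Z\setminus S$. So it is a section of $\mathcal J$, as required.

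We have shown that the map $(\xi,\kappa,\theta)\mapsto(\lambda\xi+d\kappa,\theta)$ takes the Fr\'echet space of triples with $d(\lambda\xi)=\lambda\theta$ onto the Fr\'echet space of data $(\zeta,\theta)$ as in the statement. The open mapping theorem gives the smallness. The parity is achieved by averaging under $I$. If $\zeta_0=\zeta_1=0$, subtract $(1-t)(\xi_0,\kappa_0)+t(\xi_1,\kappa_1)$ from the solution.
\end{proof}

\begin{lemma}\label{lem:moser}
Let $\eta_t,\bar\eta_t$ be families of even $(n-1)$-forms with the same periods along $Z$, such that $d\eta_t=\lambda\mu_t$ and $d\bar\eta_t=\lambda\bar\mu_t$ for positive volume forms $\mu_t,\bar\mu_t$. Then there is a family of diffeomorphisms $\psi_t$ of $N$ such that $\psi_t^*\eta_t-\bar\eta_t$ is exact. It is close to the identity if $\bar\eta_t-\eta_t$ is small and $\mu_t,\bar\mu_t$ are close to $\mu$. If $\eta_t=\bar\eta_t$ for $t=0,1$, then $\psi_0=\psi_1=\mathrm{id}$.
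\end{lemma}

\begin{proof}
Write $\eta_t-\bar\eta_t=\lambda\xi_t+d\kappa_t$ by Lemma~\ref{lem:div}. For fixed $t$ and $\tau\in[0,1]$, set $\eta^\tau:=(1-\tau)\bar\eta_t+\tau\eta_t$ and $\mu^\tau:=(1-\tau)\bar\mu_t+\tau\mu_t$. Define an even vector field $w^\tau$ by $i_{w^\tau}\mu^\tau=-\xi_t$, and let $\psi^\tau$ be its flow. Then
$$
\frac{d}{d\tau}(\psi^\tau)^*\eta^\tau=(\psi^\tau)^*\big(\lambda\xi_t+d\kappa_t+\lambda\, i_{w^\tau}\mu^\tau+d\,i_{w^\tau}\eta^\tau\big)
$$
is exact. Take $\psi_t:=\psi^1$.
\end{proof}

\subsection{Cosets with a given graph}

We shall use the following way of adjusting the periods. Let $s_j$ be small constants, equal for components exchanged by $I$, and replace $\alpha$ by
\begin{equation}\label{eq:scale}
\Big(1+\sum s_j\chi_j\Big)\alpha .
\end{equation}
Then $\lambda$ is multiplied by a function close to $1$, and $P_j(\eta)$ is multiplied by $(1+s_j)^m$. The same is true for forms close to $\alpha$. By condition (c), any small change of the periods compatible with $I$ is obtained in this way.

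\begin{proposition}\label{prop:path}
Let $\mathcal U$ be a neighborhood of a simple coset $[\alpha]$. There is a neighborhood $\mathcal V$ of $[\alpha]$ such that any two cosets in $\mathcal V$ with the same circulation graph are joined in $\mathcal U$ by a smooth path of simple cosets with that circulation graph.
\end{proposition}

\begin{proof}
Let $\alpha_0,\alpha_1$ be representatives of the two cosets, close to $\alpha$. Start with the family of pairs $((1-t)\alpha_0+t\alpha_1,\mu)$. We modify it in four steps.

\smallskip
\emph{Step 1.} The periods along $Z$ and the critical values at $t=0$ and $t=1$ agree, since they can be read off the graph. Using \eqref{eq:scale} with $s_j=s_j(t)$, make the periods independent of $t$. Next, multiply $\mu$ by an even function close to $1$, equal to $1$ near $Z$ and to a suitable constant near each critical point outside $Z$, so that the critical values become independent of $t$. Neither modification changes the pairs at $t=0,1$.

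\smallskip
\emph{Step 2.} Pull the family back by the isotopy $\phi_t$ from Lemma~\ref{lem:triv}. We get pairs $(\alpha'_t,\mu_t)$, all with the vorticity function $\lambda_0$ of $\alpha_0$. The corresponding forms $\eta_t$ have constant periods along the zero level. The forms $\eta_0$ and $\eta_1$ have equal integrals over every component of every regular level of $\lambda_0$. Also, $\mu_0=\mu$ and $\mu_1=\phi_1^*\mu$ have equal total volumes.

\smallskip
\emph{Step 3.} Set
$$
\bar\eta_t:=(1-t)\eta_0+t\eta_1,\qquad \bar\mu_t:=(1-t)\mu_0+t\mu_1 .
$$
Then $d\bar\eta_t=\lambda_0\bar\mu_t$, and $\bar\eta_t$ has the same periods as $\eta_t$. Let $\psi_t$ be given by Lemma~\ref{lem:moser} for the function $\lambda_0$. Since $\psi_t^*\eta_t-\bar\eta_t$ is exact, the pair $(\psi_t^*\alpha_t',\bar\mu_t)$ has vorticity function $\lambda_0$, and its circulation function is obtained by integrating $\bar\eta_t$. So its circulation graph does not depend on $t$.

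\smallskip
\emph{Step 4.} Push this family forward by $\phi_t$. We obtain a family of pairs from $(\alpha_0,\mu)$ to $(\alpha_1,\mu)$ with constant graph and constant total volume. Applying \eqref{eq:moser}, we make its volume form equal to $\mu$ without changing the endpoints.

\smallskip
All the modifications are as small as we wish if $\alpha_0,\alpha_1$ are close enough to $\alpha$. In Step 3 this is uniform in $\alpha_0$: by Lemma~\ref{lem:triv}, a small diffeomorphism takes $\lambda_0$ to the fixed function $\lambda$ times a function close to $1$, so Lemma~\ref{lem:moser} is needed only for $\lambda$. Hence the path lies in $\mathcal U$ and, by Theorem~\ref{thm:dense}, consists of simple cosets.
\end{proof}

Let $H_1^{odd}(\Gamma;\R)$ be the $(-1)$-eigenspace of $\iota_*$. Since $\iota$ reverses the orientation of edges, its elements are the even functions that are constant on each edge and obey Kirchhoff's rule, as in \cite[Section 4.2]{IKK}.

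\begin{corollary}\label{cor:dim}
Let $[\alpha]$ be simple. The circulation function of a nearby coset with the same measured Reeb graph has the form $\CC+\gamma$ with $\gamma\in H_1^{odd}(\Gamma;\R)$. Every sufficiently small $\gamma$ is realized by a nearby coset with the same vorticity function. The number of these parameters is
$$
\dim H_1^{odd}(\Gamma;\R)=\begin{cases}\tfrac12\,b_1(\Gamma),&N\text{ orientable},\\[2pt] \tfrac12\big(\#\Fix(\iota)+b_1(\Gamma)-1\big),&N\text{ non-orientable}.\end{cases}
$$
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:stokes} and Kirchhoff's rule. The fibers of $\pi$ are connected, so each cycle in $\Gamma$ lifts to $M$ up to homotopy. Taking Poincar\'e duals and averaging under $I$, we obtain a closed even $(n-1)$-form $\zeta_\gamma$, linear in $\gamma$, whose integral over $\pi^{-1}(y)$ is $\gamma(y)$. Put $\bar\eta:=\eta+\zeta_\gamma$. By \eqref{eq:scale}, there is a form $\alpha'$ close to $\alpha$ such that $\eta'=\alpha'\wedge(d\alpha')^{m-1}$ has the same periods as $\bar\eta$, and $d\eta'$ is $\lambda$ times a volume form close to $\mu$. Lemma~\ref{lem:moser} gives $\psi$ with $\psi^*\eta'-\bar\eta$ exact. The coset $[\psi^*\alpha']$ has vorticity function $\lambda$ and circulation function $\CC+\gamma$.

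The dimension is computed as in \cite{IKK}. No edge is preserved by $\iota$, so the trace formula reads $\#\Fix(\iota)=\mathrm{tr}\,\iota_*|_{H_0}-\mathrm{tr}\,\iota_*|_{H_1}$. The trace on $H_0$ is $0$ for orientable $N$ and $1$ otherwise.
\end{proof}

\section{Classification of regular Casimirs}\label{sec:cas}

\subsection{Resonant distributions}

The following lemma replaces the resonant tori of perturbation theory. The distribution in it is a generalized eigenfunction, constructed by the standard Hilbert--Schmidt argument of Gelfand and Kostyuchenko, see \cite{Ber}. What matters for us is that $\delta$ does not depend on $s$.

\begin{lemma}\label{lem:res}
Let $\Sigma$ be a closed manifold of dimension less than $2m$ with a positive density. Let $X,Y$ be commuting vector fields on $\Sigma$ which preserve the density and are linearly independent at some point. Then there is $\delta>0$ with the following property. For every $s_0>0$ there exist $s\in(-s_0,s_0)$, a complex-valued distribution $D$, and a real smooth function $u$ such that
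\begin{enumerate}[(i)]
\item $D((X+sY)g)=0$ for all $g\in C^\infty(\Sigma)$;
\item $D(Y'u)\neq0$ for every smooth vector field $Y'$ with $\|Y'-Y\|_{C^m}<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a coordinate cube $Q$ centered at the origin in which $X=\partial_1$ and $Y=\partial_2$. The density does not depend on $x_1,x_2$ there. So for $\Lambda\ge1$ the operator
$$
(Tg)(x):=\Lambda^{1/2}g(x_1,\Lambda x_2,x_3,\dots)
$$
is an isometry from $L^2(Q)$ into $L^2(\Sigma)$. Fix a real function $u_0\in C_c^\infty(Q)$ of unit norm, and let $u:=Tu_0$. All constants below are independent of $\Lambda$.

The flows of $X$ and $Y$ define a unitary representation of $\R^2$ on $L^2(\Sigma)$. Project onto the cyclic subspace of $u$ and apply the spectral theorem. We get a probability measure $\mathfrak p$ on the plane of points $z=(\sigma,\tau)$, and an operator $V\colon L^2(\Sigma)\to L^2(\mathfrak p)$ of norm one, such that for all smooth $g$
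$$
Vu=1,\qquad V(Xg)=i\sigma\,Vg,\qquad V(Yg)=i\tau\,Vg .
$$
In particular,
$$
\int\sigma^2d\mathfrak p=\|\partial_1u_0\|^2,\qquad \int\tau^2d\mathfrak p=\Lambda^2\|\partial_2u_0\|^2,\qquad \int\tau^4d\mathfrak p=\Lambda^4\|\partial_2^2u_0\|^2 .
$$
By the Paley--Zygmund inequality, there is $q>0$ such that $\mathfrak p(|\tau|\ge q\Lambda)\ge q$.

Since $\dim\Sigma<2m$, the inclusion of the Sobolev space $H^m(\Sigma)$ in $L^2(\Sigma)$ is Hilbert--Schmidt. Hence, for an orthonormal basis $e_l$ of $H^m(\Sigma)$, the sum $\sum|Ve_l(z)|^2$ is finite for almost all $z$. For such $z$, define a bounded functional on $H^m(\Sigma)$ by
$$
D_z(g):=\sum\langle g,e_l\rangle_{H^m}\,Ve_l(z).
$$
For each fixed $g$ we have $D_z(g)=Vg(z)$ almost everywhere. Using a countable dense subset of $C^\infty(\Sigma)$, we conclude that, for almost all $z$, the identities
\begin{equation}\label{eq:eigen}
D_z(u)=1,\qquad D_z(Xg)=i\sigma D_z(g),\qquad D_z(Yg)=i\tau D_z(g)
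\end{equation}
hold for all smooth $g$ at once.

Let $A(z)$ be the norm of $D_z\circ T$ on $H^m_0(Q)$. If $e_l'$ is an orthonormal basis of that space, then
$$
\int A^2\,d\mathfrak p=\sum\|VTe_l'\|^2\le\sum\|e_l'\|_{L^2}^2<\infty ,
$$
and the bound does not depend on $\Lambda$. By Chebyshev's inequality, there is a constant $R$ such that, for every $\Lambda$, some point $z$ satisfies \eqref{eq:eigen} together with
$$
|\tau|\ge q\Lambda,\qquad |\sigma|\le R,\qquad A(z)\le R .
$$
Set $D:=D_z$ and $s:=-\sigma/\tau$. Then (i) holds, and $|s|\le R/(q\Lambda)<s_0$ for large $\Lambda$.

To prove (ii), write $Y'-Y=\sum y_l\partial_l$ in $Q$, and let $\tilde y_l(x):=y_l(x_1,x_2/\Lambda,x_3,\dots)$. This substitution does not increase $C^m$-norms. We have
$$
(Y'-Y)u=T\Big(\Lambda\tilde y_2\,\partial_2u_0+\sum_{l\ne2}\tilde y_l\,\partial_lu_0\Big).
$$
Since $D(Yu)=i\tau$, it follows that $|D(Y'u)-i\tau|\le R'\Lambda\|Y'-Y\|_{C^m}$ for a constant $R'$. So (ii) holds with $\delta:=q/R'$.
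\end{proof}

\subsection{Gradients of Casimirs and functions on the Reeb graph}

\begin{proposition}\label{prop:grad}
Let $\FF$ be a regular Casimir, let $[\alpha]$ be any coset in its domain, and let $H$ be as in \eqref{eq:H}. Then $dH\wedge d\lambda=0$. If $[\alpha]$ is simple, then $H=h\circ\pi$ for a continuous function $h$ on $\Gamma$ which is smooth on the open edges.
\end{proposition}

\begin{proof}
The equation $i_{v_\alpha}\omega\wedge d\lambda=0$ is a closed condition on $[\alpha]$, since $v_\alpha$ is weakly continuous. So it is enough to prove it on a dense set. The sets $\{\|v_\alpha\|_{C^{m+1}}\le R\}$, $R\in\mathbb N$, are closed and cover the domain of $\FF$. By Baire's theorem their interiors have a dense union, and by the Arzel\`a--Ascoli theorem the gradient is continuous in the $C^m$-norm on that union. We may thus assume this continuity at $[\alpha]$.

Suppose that $dH\wedge d\lambda\not\equiv0$. By Sard's theorem and the oddness of $\lambda$, this form is non-zero at some point of a regular level $\Sigma=\{\lambda=c\}$ with $c>0$. On the symplectic manifold $M^+$ define Hamiltonian fields by $i_{X_F}\omega=-dF$, so that $X_FG=-X_GF$. The gradient $v_\alpha=X_H$ preserves both $\omega$ and $\mu$, and hence also $\lambda$. Therefore the fields $X:=X_\lambda$ and $Y:=X_H$ commute, are tangent to $\Sigma$, and preserve the density $\omega^m/d\lambda$ on it. They are independent at some point of $\Sigma$. Let $\delta$ be given by Lemma~\ref{lem:res}.

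Fix a collar of $\Sigma$ and a function $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $c$. Take $s,D,u$ from the lemma. Extend $u$ to a compactly supported function on $M^+$ which is constant along the fibers of the collar near $\Sigma$. For $\varepsilon\ne0$, consider
$$
\lambda':=\lambda+s\,\chi(\lambda)H+\varepsilon u .
$$
The second term shears the flow of $X$ in the direction of $Y$. Let $\rho'$ and $\psi$ be associated with this perturbation by Remark~\ref{rem:perturb}, and put $v':=\psi_*v_{\psi^*\alpha}$. This field preserves $\rho'$, and $i_{v'}\omega=-dH'$ for a smooth function $H'$. Consequently $v'\lambda'=0$ on $M^+$.

Let $Y'$ be the projection of $v'|_\Sigma$ to $T\Sigma$ along the fibers of the collar. If we first take $s$ small and then $\varepsilon$ small, then $\psi$ is close to the identity and $v'$ is $C^m$-close to $v_\alpha$. So we can assume that $\|Y'-Y\|_{C^m}<\delta$. On $\Sigma$ the equation $v'\lambda'=0$ reads
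$$
\varepsilon\,Y'u=-X_{H'}(\lambda+sH)=(X+sY)H' .
$$
The distribution $D$ annihilates the right-hand side but not the left-hand side. This contradiction proves that $dH\wedge d\lambda=0$.

Now let $[\alpha]$ be simple. By what we have proved, $H$ is constant on components of regular levels of $\lambda$. Let $K$ be a component of any level $\{\lambda=c\}$, and suppose that $H$ is not constant on $K$. Then $H(K)$ contains a closed interval $J$ of regular values of $H$. The set $H^{-1}(J)$ is a finite union of products of a connected hypersurface with $J$, and on each of them $\lambda=g_l(H)$ for some function $g_l$. For every point of $J$ one of the $g_l$ takes the value $c$. Hence $\{\lambda=c\}$ has positive volume, which is impossible for a simple coset. So $H$ descends to $\Gamma$.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{proposition}\label{prop:const}
A regular Casimir is constant along every smooth path of simple cosets in its domain with constant circulation graph.
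\end{proposition}

\begin{proof}
Let $[\alpha_t]$ be such a path. Fix $t$, and write $\alpha=\alpha_t$, $\beta=\dot\alpha_t$, $v=v_\alpha$. We use $c=f$ as a coordinate on each edge $e$. The level component $\Sigma_e(c)$ moves smoothly with $t$. Let $w$ be its velocity, and set
$$
B_e(c):=\int_{\Sigma_e(c)}\beta\wedge\omega^{m-1},\qquad \Phi_e(c):=\int_{\Sigma_e(c)}i_w\mu .
$$
The form $\dot\eta$ equals $m\,\beta\wedge\omega^{m-1}$ up to an exact form, and $i_wd\eta=c\,i_w\mu$ on $\Sigma_e(c)$. Since the circulation does not change,
\begin{equation}\label{eq:var}
0=\dot\CC=mB_e(c)+c\,\Phi_e(c).
\end{equation}

By \eqref{eq:stokes}, the measure $\nu$ does not change either. Applied to the region between two level components on one edge, this shows that $\Phi_e$ is a constant. Applied to the preimage of a small neighborhood of a vertex, it shows that the constants $\Phi_e$ obey Kirchhoff's rule. This includes the vertices with $f=0$.

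Outside $Z$ we have $\mu=\omega^m/\lambda$, so \eqref{eq:H} gives
$$
\beta(v)\mu=\beta\wedge i_v\mu=\frac m\lambda\,dH\wedge\beta\wedge\omega^{m-1}.
$$
The preimages of the vertices have zero volume, and $H=h\circ\pi$ by Proposition~\ref{prop:grad}. Using \eqref{eq:var}, we obtain
$$
2\,d\FF_\alpha(\beta)=\int_M\beta(v)\mu=\sum_e\int_e\frac{h'(c)}{c}\,mB_e(c)\,dc=-\sum_e\Phi_e\big(h(e^+)-h(e^-)\big),
$$
where $e^-$ and $e^+$ are the initial and terminal vertices of $e$. The last sum vanishes by Kirchhoff's rule.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N$ be a closed connected manifold of even dimension $n\ge4$ with a positive density, and let $[\alpha]$ be a simple coset.
\begin{enumerate}[(i)]
\item Let $\FF$ be a regular Casimir defined near $[\alpha]$. Then $[\alpha]$ has a neighborhood in which $\FF$ takes equal values at any two cosets with the same circulation graph.
\item For every edge $e$ and every $\varphi\in C_c^\infty(f(e))$, where $f(e)$ is regarded as an open interval, the functional
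$$
J_{e,\varphi}:=\int_e\varphi(f)\,\CC\,df
$$
is a regular Casimir near $[\alpha]$. The values of these functionals determine $\CC$ and $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Propositions~\ref{prop:path} and \ref{prop:const}.

For (ii), choose an open interval $J$ which contains the support of $\varphi$ and is relatively compact in $f(e)$. Let $U$ be the part of $\pi^{-1}(e)$ where $\lambda\in J$. For all cosets near $[\alpha]$, the function $\varphi(\lambda)|_U$ has compact support, and
$$
J_{e,\varphi}=\int_U\varphi(\lambda)\,d\lambda\wedge\eta .
$$
This is the integral of a compactly supported smooth function of the $2$-jet of $\alpha$. After integration by parts, its derivative is the pairing with a smooth vector field on $N$ which depends continuously on $\alpha$. That field is divergence-free because $J_{e,\varphi}$ depends only on the coset. The integral does not change under volume-preserving diffeomorphisms close to the identity, so it is a Casimir. Finally, $\CC$ is continuous on open edges, so it is determined by its integrals against test functions, and it determines $\nu$ by \eqref{eq:stokes}.
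\end{proof}

\begin{example}
Let $N$ be $S^{2m}$ or $\mathbb{RP}^{2m}$. Then $H_1(M;\R)=0$, so $\Gamma$ has no cycles. By Theorem~\ref{thm:main} and Corollary~\ref{cor:dim}, every regular Casimir is, near any simple coset, a function of the measured Reeb graph of $\lambda$ alone.
\end{example}

\subsection{Orbits with the same circulation graph}

\begin{proposition}\label{prop:nonsep}
Every neighborhood of a simple coset $[\alpha]$ contains cosets from infinitely many coadjoint orbits which all have the circulation graph of $[\alpha]$. Each regular Casimir defined near $[\alpha]$ takes the same value at all of them that are sufficiently close to $[\alpha]$.
\end{proposition}

\begin{proof}
Let $x\in M^+$ be the unique point where $\lambda$ attains its maximum. The symplectic eigenvalues of the definite form $-d^2\lambda(x)$ with respect to $\omega(x)$ make up an unordered set of $m$ positive numbers, which is an invariant of the orbit.

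Take a diffeomorphism $\psi$ of $N$ which is supported in a small ball around the image of $x$, fixes $x$, and preserves $\omega^m$. Every element of $SL(T_xM)$ close to the identity is the differential of such a map close to the identity. The form $\psi^*\alpha$ has the same vorticity function $\lambda$ with respect to $\mu$. The difference $\psi^*\eta-\eta$ is closed and supported in two disjoint balls, so it is exact. Thus $[\psi^*\alpha]$ and $[\alpha]$ have the same circulation graph.

On the other hand, the Hessian of $\lambda$ is unchanged, while $\omega(x)$ is transformed by an arbitrary element of $SL(T_xM)$ near the identity. So the symplectic eigenvalues can be varied subject only to keeping their product fixed. As $m\ge2$, this gives infinitely many orbits. The last claim follows from Theorem~\ref{thm:main}.
\end{proof}

Symmetric polynomials in the squares of these eigenvalues are smooth invariants near $[\alpha]$, whose differentials are distributions supported at a single point of $N$. So Theorem~\ref{thm:main} fails if singular gradients are allowed.

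\appendix

\section{Motivation: Conservation laws of the Euler equation}\label{app}

Equip $N$ with a Riemannian metric with density $\rho$. The velocity $u$ of an ideal fluid satisfies $\partial_tu+\nabla_uu=-\nabla p$ and $L_u\rho=0$. For the $1$-form $\alpha=u^\flat$, this is equivalent to
$$
\partial_t[\alpha]+L_u[\alpha]=0,
$$
so a smooth solution stays on one coadjoint orbit \cite{Arn,AK}. The function $\lambda$ is then transported by the flow, and the components of its levels are material hypersurfaces. The conservation of
$$
\CC=\int_\Sigma u^\flat\wedge(du^\flat)^{m-1}
$$
for each such hypersurface $\Sigma$ is a higher-dimensional form of Kelvin's circulation theorem. The generalized enstrophies $\int_\Gamma g(f)\,d\nu$ are recovered from these circulations by \eqref{eq:stokes}. Theorem~\ref{thm:main} says that, near a generic state of an even-dimensional fluid, every regular Casimir is a function of these circulations.

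\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Arn} V.~Arnold. Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits. \emph{Ann. Inst. Fourier}, 16(1):319--361, 1966.

\bibitem{AK} V.~Arnold and B.~Khesin. \emph{Topological methods in hydrodynamics}. Springer, 1998; second edition, 2021.

\bibitem{Ber} Yu.~Berezanskii. \emph{Expansions in eigenfunctions of selfadjoint operators}. Amer. Math. Soc., 1968.

\bibitem{BMPR} M.~Bruveris, P.~Michor, A.~Parusi\'nski, and A.~Rainer. Moser's theorem on manifolds with corners. \emph{Proc. Amer. Math. Soc.}, 146(11):4889--4897, 2018.

\bibitem{CCT} R.~Cardona, J.~Chaidez, and F.~Torres de Lizaur. On dynamical invariants of coadjoint orbits of 3D volume-preserving diffeomorphisms. arXiv:2510.12606, 2025.

\bibitem{CM} R.~Cardona and E.~Miranda. On the volume elements of a manifold with transverse zeroes. \emph{Regul. Chaotic Dyn.}, 24:187--197, 2019.

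\bibitem{DJZ} W.~Domitrz, S.~Janeczko, and M.~Zhitomirskii. Relative Poincar\'e lemma, contractibility, quasi-homogeneity and vector fields tangent to a singular variety. \emph{Illinois J. Math.}, 48:803--835, 2004.

\bibitem{EPT} A.~Enciso, D.~Peralta-Salas, and F.~Torres de Lizaur. Helicity is the only integral invariant of volume-preserving transformations. \emph{Proc. Natl. Acad. Sci. USA}, 113(8):2035--2040, 2016.

\bibitem{GK} V.~Ginzburg and B.~Khesin. Steady fluid flows and symplectic geometry. \emph{J. Geom. Phys.}, 14:195--210, 1994.

\bibitem{IK} A.~Izosimov and B.~Khesin. Classification of Casimirs in 2D hydrodynamics. \emph{Mosc. Math. J.}, 17(4):699--716, 2017.

\bibitem{IKK} A.~Izosimov, B.~Khesin, and I.~Kirillov. Coadjoint orbits of area-preserving diffeomorphisms of non-orientable surfaces. arXiv preprint, April 2023.

\bibitem{IKM} A.~Izosimov, B.~Khesin, and M.~Mousavi. Coadjoint orbits of symplectic diffeomorphisms of surfaces and ideal hydrodynamics. \emph{Ann. Inst. Fourier}, 66(6):2385--2433, 2016.

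\bibitem{KPY} B.~Khesin, D.~Peralta-Salas, and C.~Yang. The helicity uniqueness conjecture in 3D hydrodynamics. \emph{Trans. Amer. Math. Soc.}, 375, 2022; arXiv:2003.06008.

\bibitem{Kir} I.~Kirillov. Classification of coadjoint orbits for symplectomorphism groups of surfaces. \emph{Int. Math. Res. Not.}, 2023(7):6219--6251, 2023.

\bibitem{Ku} E.~Kudryavtseva. Helicity is the only invariant of incompressible flows whose derivative is continuous in the $C^1$ topology. \emph{Math. Notes}, 99:611--615, 2016.

\bibitem{MM} L.~Markus and K.~Meyer. Generic Hamiltonian dynamical systems are neither integrable nor ergodic. \emph{Mem. Amer. Math. Soc.}, 144, 1974.

\bibitem{Mar} J.~Martinet. Sur les singularit\'es des formes diff\'erentielles. \emph{Ann. Inst. Fourier}, 20(1):95--178, 1970.

\bibitem{Mos} J.~Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.}, 120:286--294, 1965.

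\bibitem{OKC} V.~Ovsienko, B.~Khesin, and Yu.~Chekanov. Integrals of the Euler equations of multidimensional hydrodynamics and superconductivity. \emph{J. Soviet Math.}, 59, 1992.

\bibitem{Poi} H.~Poincar\'e. \emph{Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, volume~I. Gauthier-Villars, 1892.

\bibitem{Serre} D.~Serre. Invariants et d\'eg\'en\'erescence symplectique de l'\'equation d'Euler des fluides parfaits incompressibles. \emph{C. R. Acad. Sci. Paris S\'er. I}, 298:349--352, 1984.

\end{thebibliography}
\end{document}
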